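\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\sP}{\mathsf{P}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The phases of the spherical mixed $p$-spin glass with $n$ components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which arrangements of points and intervals can support the Parisi measure of a spherical spin glass with $n$ components. An arrangement with $k$ gaps occurs if and only if $k+e\le n$, where $e\in\{0,1,2\}$ counts its non-isolated ends. The restriction holds at every temperature and external field. It follows from a bound that replaces $n$ by the number of separated runs of strict log-concavity in the coefficients of $\xi'$, and that also applies to infinite mixtures. In particular, $n$-RSB and all $2^{n-1}-1$ types of $n$-FRSB appear in the phase diagram of a single model with $n$ components, at zero and at low temperature. We also show that the least degree of a $k$-RSB mixture is $2k+1$.
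\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

A \emph{mixture} is a nonzero power series
\[
\xi(x)=\sum_{p\ge2}\lambda_px^p,\qquad \lambda_p\ge0,
\]
with radius of convergence $R>1$. It has $n$ \emph{components} if exactly $n$ of the $\lambda_p$ are positive. The spherical model with mixture $\xi$ and external field $h\ge0$ has Hamiltonian
\[
H_N(\sigma)=\sum_{p\ge2}\frac{\sqrt{\lambda_p}}{N^{(p-1)/2}}\sum_{1\le i_1,\dots,i_p\le N}g_{i_1,\dots,i_p}\sigma_{i_1}\cdots\sigma_{i_p}+h\sum_{i=1}^N\sigma_i
\]
on the sphere $\{\sigma\in\mathbb R^N:|\sigma|^2=N\}$, where the $g_{i_1,\dots,i_p}$ are independent standard Gaussians. Its covariance is $N\xi(\sigma^1\cdot\sigma^2/N)$.

We treat all inverse temperatures $\beta\in(0,\infty]$ together. Let $\cK_\beta$ be the set of bounded functions
\[
\phi(x)=\Delta+\int_x^1\rho([0,s])\,ds,\qquad x\in[0,1],
\]
of the following kind. For $\beta<\infty$, $\Delta=0$ and $\rho/\beta$ is a probability measure on $[0,1]$. For $\beta=\infty$, $\Delta>0$ and $\rho$ is a measure on $[0,1)$. Such a $\phi$ is concave and nonincreasing, and $\phi''=-\rho$ on $(0,1)$. The Crisanti--Sommers functional \cite{CS} is
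\begin{equation}\label{eq:Q}
\cQ(\phi)=\frac12\Big(h^2\phi(0)+\int_0^1\xi''\phi\,dx+\int_0^1\Big(\frac1{\phi(x)}-\frac1{\beta(1-x)}\Big)dx\Big),
\end{equation}
with $1/\infty=0$. Its minimum over $\cK_\beta$ is the limit of $(\beta N)^{-1}\log\int e^{\beta H_N}d\sigma$ when $\beta<\infty$ \cite{Tal06,Chen}, where $d\sigma$ is the uniform probability measure. When $\beta=\infty$ it is the limit of $N^{-1}\max H_N$ \cite{ChenSen,JT17}. The minimizer is unique, and $\phi,\rho$ will refer to it unless we say otherwise. The \emph{Parisi measure} is $\rho/\beta$ at positive temperature and $\rho([0,x])\,dx+\Delta\delta_1$ at zero temperature. The phase of the model is read from the compact set
\[
S=\supp\rho\quad(\beta<\infty),\qquad S=\supp\rho\cup\{1\}\quad(\beta=\infty),
\]
which we call the \emph{support}.

Talagrand \cite{Tal06} and Jagannath and Tobasco \cite{JT17,JT18} showed that $S$ is constrained by the convexity and concavity of $(\xi'')^{-1/2}$. At zero temperature and zero field, Auffinger and Zeng \cite{AZeng} found two-step replica symmetry breaking (2-RSB), and Auffinger and Zhou \cite{AZhou} classified the models with two components. In the same setting, and for $\lambda_2=0$, the main theorem of Zhou \cite{Zhou} states that a model with $n$ components is at most $n$-RSB or $n$-FRSB. That paper gives examples with $n=3$, and predicts that for every $n$ the continuous parts can be placed in any combination of positions. Supports with many intervals were also anticipated in physics; see \cite{CL} and the discussion in \cite{JT17}.

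Less is known about existence for large $n$. Talagrand \cite{Tal00} built spherical models whose overlap charges many separated regions, without identifying the support. Aronow and Lopatto \cite{AL} recently obtained $k$-RSB for every $k$ in Ising models. By their account, earlier constructions reached 3-RSB at zero temperature and 1-RSB at positive temperature.

In this paper we strengthen Zhou's bound, extend it to all mixtures, temperatures and fields, and prove that every phase it allows for $n$ components does occur. We need two definitions.

\begin{definition}[Type]
The \emph{blocks} of $S$ are its connected components, and its \emph{gaps} are the bounded components of $\mathbb R\setminus S$. Suppose that there are $k<\infty$ gaps. The \emph{type} of $S$ is the word $w=w_0w_1\cdots w_k$ that lists the blocks from left to right, with $\sP$ for a point and $\sI$ for a nondegenerate interval. We set
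\[
\nn(w)=k+\mathbf 1_{\{w_0=\sI\}}+\mathbf 1_{\{w_k=\sI\}}.
\]
The model is \emph{$k$-RSB} if all letters are $\sP$, and \emph{$k$-FRSB} otherwise. The one-letter word $\sP$ is replica symmetry.
\end{definition}

\begin{definition}[Peaks and dips]
Let $c_p=p\lambda_p$. An integer $p\ge3$ is a \emph{peak} if $c_p^2>c_{p-1}c_{p+1}$. It is a \emph{dip} if $c_p^2<c_{p-1}c_{p+1}$ or $c_p=0$. Let $r(\xi)\in\{0,1,\dots,\infty\}$ be the supremum of the lengths of increasing sequences of peaks in which any two consecutive terms have a dip between them.
\end{definition}

A peak has $\lambda_p>0$, so
\begin{equation}\label{eq:rn}
r(\xi)\le\#\{p\ge3:\lambda_p>0\}.
\end{equation}
We call $\xi$ \emph{geometric} if $c_p=c\,\theta^p$ for all $p\ge2$, with $c,\theta>0$. For these mixtures $(\xi'')^{-1/2}$ is affine, a case treated in \cite{JT18}, and we leave them aside. No polynomial is geometric.

\begin{theorem}\label{thm:bound}
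Let $\xi$ be a mixture that is not geometric. For every $\beta\in(0,\infty]$ and $h\ge0$, the support has a finite number $k$ of gaps, and
\[
k+e_0+e_1\le r(\xi).
\]
Here $e_0=1$ if $w_0=\sI$ and $\lambda_2=0$, $e_1=1$ if $w_k=\sI$ and $\xi$ is a polynomial, and each is $0$ otherwise.
\end{theorem}

The next theorem identifies the phases of the models with $n$ components.

\begin{theorem}\label{thm:class}
Let $n\ge1$.
\begin{enumerate}
\item If $\xi$ has at most $n$ components, then its type satisfies $\nn(w)\le n$ for all $\beta\in(0,\infty]$ and $h\ge0$.
\item There are two sets $\cE_\sP$ and $\cE_\sI$ of $n$ exponents each, with $\min\cE_\sP=3$ and $\min\cE_\sI=2$, that have the following property. Let $w\ne\sP$ be any word with $\nn(w)\le n$. Then there are $\beta_0<\infty$, $h_0>0$ and a nonempty open subset $\mathcal O$ of the simplex
\[
\Big\{(\lambda_p)_{p\in\cE_{w_0}}:\lambda_p>0,\ \sum\lambda_p=1\Big\}
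\]
such that the type is $w$ for all $\lambda\in\mathcal O$, $\beta\in[\beta_0,\infty]$ and $h\in[0,h_0]$.
\end{enumerate}
\end{theorem}

The excluded word $\sP$ is the type of $\xi(x)=x^2$. For every other word, $\nn(w)$ is thus exactly the least number of components needed. The exponents in part (2) come from a limiting argument and are not explicit.

One may also ask for the least degree.

\begin{theorem}\label{thm:degree}
For a polynomial mixture of degree $D$, the support has at most $\lfloor(D-1)/2\rfloor$ gaps, for all $\beta$ and $h$. Conversely, let $k\ge1$ and $0=q_0<q_1<\dots<q_k=1$. There is a mixture of degree $2k+1$ with $S=\{q_0,\dots,q_k\}$ at $\beta=\infty$, $h=0$. It is $k$-RSB for all large $\beta$ and small $h$.
\end{theorem}

In the setting of \cite{Zhou}, Theorem \ref{thm:class} gives an exact count.

\begin{corollary}\label{cor:count}
At $\beta=\infty$ and $h=0$, the mixtures with $n$ components and $\lambda_2=0$ have exactly $3\cdot2^{n-1}-2$ types. All of them occur for one set of exponents. They include $n$-RSB and exactly $2^{n-1}-1$ types of $n$-FRSB.
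\end{corollary}

\begin{remark}
This confirms the prediction of \cite{Zhou} that any subset of the $n-1$ inner blocks can be intervals. The number of $n$-FRSB types proposed in the arXiv version of \cite{Zhou} is $2^n-1$. The correct number is smaller, because with $n$ gaps both end blocks must be points.
\end{remark}

We also obtain criteria that do not depend on the number of components.

\begin{corollary}\label{cor:logconcave}
Let $\xi$ be a mixture that is not geometric, and let $\beta$ and $h$ be arbitrary.
\begin{enumerate}
\item If $(p\lambda_p)_{p\ge2}$ is log-concave without internal zeros, the model is replica symmetric or 1-RSB.
\item If $(p\lambda_p)_{p\ge2}$ is log-convex, $S$ is a point or an interval.
\end{enumerate}
\end{corollary}

\begin{example}
The mixture $\xi(x)=\frac1n(x^3+x^4+\dots+x^{n+2})$ has $r(\xi)=1$. It is at most 1-RSB at every temperature, while the bound of \cite{Zhou} allows $n$ steps.
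\end{example}

\begin{example}
For $n=2$, the types in Corollary \ref{cor:count} are $\mathsf{PP}$, $\mathsf{PI}$, $\mathsf{PPP}$ and $\mathsf{PIP}$. These are the 1-RSB, 1-FRSB, 2-RSB and 2-FRSB phases of \cite{AZhou}. A third component adds $\mathsf{PPI}$, $\mathsf{PII}$ and the four types $\mathsf{PPPP}$, $\mathsf{PIPP}$, $\mathsf{PPIP}$, $\mathsf{PIIP}$ of the examples in \cite{Zhou}.
\end{example}

Section \ref{sec:support} relates the blocks of $S$ to the sign of $W=3(\xi''')^2-2\xi''\xi''''$. Section \ref{sec:signs} bounds the sign changes of $W$ in terms of peaks and dips. Section \ref{sec:gap} constructs some explicit solutions with one gap, and Section \ref{sec:add} attaches them to a given model at the price of one component each. The results above are proved in Section \ref{sec:proofs}.

\section{Criteria for gaps and intervals in the support}\label{sec:support}

For $\phi\in\cK_\beta$, put
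\[
G(x)=\int_0^x\frac{x-s}{\phi(s)^2}\,ds-\xi(x)-h^2x,
\]
defined on $[0,1)$ if $\beta<\infty$ and on $[0,1]$ if $\beta=\infty$. We use the known optimality conditions. Part (1) below is \cite[Proposition 2.1]{Tal06}, in the form given in \cite[Section 1.1]{JT18}. Part (2) is \cite[Theorem 2]{ChenSen}; see also \cite{JT17}.

\begin{theorem}\label{thm:crit}
\begin{enumerate}
\item Let $\beta<\infty$. For the minimizer, $\supp\rho$ is a compact subset of $[0,1)$, and $G$ attains its minimum at every point of $\supp\rho$.
\item Let $\beta=\infty$. A function $\phi\in\cK_\infty$ is the minimizer if and only if $G'(1)=0$ and $G$ attains its minimum at every point of $\supp\rho\cup\{1\}$.
\end{enumerate}
\end{theorem}

For the minimizer, let $g=G-\min G$ and let $C=\{g=0\}$ be the \emph{contact set}. Then $S\subset C$, the function $g$ is $C^2$, and
\begin{equation}\label{eq:contact}
g''=\phi^{-2}-\xi'',\qquad g'=0\ \text{ and }\ g''\ge0\ \text{ on }C.
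\end{equation}
This includes the endpoints. Indeed, $g'(1)=0$ when $\beta=\infty$, and if $0\in C$ then $0\le g'(0)=-h^2$. Set
\[
\psi=(\xi'')^{-1/2},\qquad W=3(\xi''')^2-2\xi''\xi''''.
\]
Then $\psi''=\frac14\psi^5W$, and $g''$ has the sign of $\psi-\phi$. The next two lemmas are versions of the rule of signs of \cite{Tal06,JT17,JT18}.

\begin{lemma}\label{lem:signs}
\begin{enumerate}
\item Let $a<b$ be points of $C$ with $(a,b)\cap S=\emptyset$ and $g\not\equiv0$ on $[a,b]$. Then $g''(y)<0<W(y)$ for some $y\in(a,b)$.
\item Let $0<y<q<y'<1$ with $q\in C$, $g''(y)<0$ and $g''(y')<0$. Then $W<0$ somewhere in $(y,y')$.
\item If $[a,b]\subset C$, then $\rho=-\psi''\,dx$ on $(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $g$ is not convex on $[a,b]$, so $\psi-\phi$ is negative somewhere in $(a,b)$. By \eqref{eq:contact}, $\psi-\phi\ge0$ at $a$ and $b$, where $\psi(0)=+\infty$ if $\xi''(0)=0$. Hence there is an interval $(a',b')\subset(a,b)$ on which $\psi-\phi$ is negative and at whose ends it vanishes. It is not concave there. Since $\phi$ is affine on $(a,b)$, we get $\psi''(y)>0$ for some $y\in(a',b')$.

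(2) Otherwise $\psi-\phi$ is convex on $[y,y']$ and negative at both ends. Then $g''(q)<0$, contrary to \eqref{eq:contact}.

(3) On $(a,b)$ we have $g''=0$, so $\phi=\psi$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $U$ be an interval in the domain of $g$.
\begin{enumerate}
\item If $g''>0$ on $U$, then $C\cap U$ has at most one point.
\item If $W<0$ on $U$, then $C\cap U$ is connected. If it has more than one point, it is contained in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part follows from strict convexity. If $C\cap U$ is disconnected, there are $a<b$ in $C\cap U$ with $g>0$ on $(a,b)$, and Lemma \ref{lem:signs}(1) gives a point of $U$ where $W>0$. The last claim follows from Lemma \ref{lem:signs}(3).
\end{proof}

\section{Criteria for the sign changes of $W$}\label{sec:signs}

Give each $p\ge3$ the label $s_p=1$ if it is a peak, $s_p=-1$ if it is a dip, and $s_p=0$ otherwise.

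\begin{proposition}\label{prop:newton}
Let $0<x_1<\dots<x_m<R$, and let $\epsilon_1,\dots,\epsilon_m\in\{\pm1\}$ be alternating signs with $\epsilon_iW(x_i)>0$. Then there are integers $3\le p_1<\dots<p_m$ with $s_{p_i}=\epsilon_i$.
\end{proposition}

The proof uses the quadratic expressions in successive derivatives with which Sylvester \cite{Syl} proved Newton's rule for imaginary roots.

\begin{proof}
Define
\[
F_p=\frac{\xi^{(p)}}{(p-1)!},\qquad T_p=F_p^2-F_{p-1}F_{p+1}.
\]
Then $F_p(0)=c_p$ and $T_3=W/12$. From $F_p'=pF_{p+1}$ we get
$T_p'=(p+1)(F_pF_{p+1}-F_{p-1}F_{p+2})$, and therefore
\begin{equation}\label{eq:sylvester}
\Big(\frac{T_p}{F_{p+1}}\Big)'=\frac{(p+1)F_p}{F_{p+1}^2}\,T_{p+1}
\end{equation}
wherever $F_{p+1}\ne0$.

\emph{Step 1.} Assume that $c_D>0$ and $T_D$ is constant, for some $D\ge3$. Then $F_p>0$ on $(0,R)$ for $2\le p\le D$. We prove the following statement by downward induction on $p\in\{3,\dots,D\}$: if $T_p$ has alternating signs $\epsilon_1,\dots,\epsilon_m$ at points $0<x_1<\dots<x_m<R$, then $(\epsilon_1,\dots,\epsilon_m)$ is a subsequence of $(s_p,\dots,s_D)$. The case $p=3$ gives the proposition. The case $p=D$ holds because $T_D\equiv c_D^2-c_{D-1}c_{D+1}$.

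Let $p<D$ and $V=T_p/F_{p+1}$. By \eqref{eq:sylvester} and the mean value theorem, for $2\le i\le m$ there is $y_i\in(x_{i-1},x_i)$ with $\epsilon_iT_{p+1}(y_i)>0$. If $s_p=\epsilon_1$, it suffices to apply the induction hypothesis to $y_2,\dots,y_m$.

Suppose that $s_p\ne\epsilon_1$. We claim that $\limsup_{x\downarrow0}\epsilon_1V(x)\le0$. One of the following cases holds.
\begin{itemize}
\item $T_p(0)\ne0$. Then $T_p(0)$ has sign $s_p=-\epsilon_1$, so $\epsilon_1V<0$ near $0$.
\item $T_p(0)=0$ and $c_p>0$. Then $c_{p+1}>0$, so $V(0)=0$.
\item $c_p=0$. Then $s_p=-1$ and $\epsilon_1=1$. Since $F_{p+1}$ is nondecreasing, $F_p(x)\le pxF_{p+1}(x)$. Thus $V\le F_p^2/F_{p+1}\le pxF_p$, which tends to $0$.
\end{itemize}
This proves the claim. As $\epsilon_1V(x_1)>0$, there is also $y_1\in(0,x_1)$ with $\epsilon_1T_{p+1}(y_1)>0$, and we apply the induction hypothesis to $y_1,\dots,y_m$.

\emph{Step 2.} Step 1 covers polynomials of degree $D\ge3$, for which $T_D=c_D^2$. In degree $2$ we have $W\equiv0$. So suppose that $\xi$ is not a polynomial.

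If there are infinitely many peaks, truncate $\xi$ at a peak $D$. This does not change $s_3,\dots,s_D$. For large $D$ it does not change the signs of the $W(x_i)$ either, and Step 1 applies.

If there are finitely many peaks, choose $J\ge3$ beyond all of them with $c_J>0$. Since $c_p^2\le c_{p-1}c_{p+1}$ for $p\ge J$, the numbers $c_p$ with $p\ge J$ are positive and their successive ratios are nondecreasing. For $D>J$, let $\theta=c_D/c_{D-1}$, and replace $c_p$ by $c_D\theta^{p-D}\le c_p$ for all $p>D$. By dominated convergence, the signs of the $W(x_i)$ are unchanged when $D$ is large. The new mixture has $F_p=A\theta^{p-1}(1-\theta x)^{-p}$ for all $p\ge D-1$, with a constant $A$. Hence $T_D\equiv0$. Its label at $D$ is $0$ and its labels below $D$ are those of $\xi$, so Step 1 again gives the result.
\end{proof}

\begin{remark}
In \cite[Section 4]{Zhou}, a bound of $2(n-1)$ on the number of positive zeros of $W$ is attributed to Descartes' rule. That rule alone does not give it. For the exponents $3,12,24,40$, the ten coefficients of $W$ have signs $+,-,+,-,+,-,+,-,+,+$, with eight changes. Proposition \ref{prop:newton} does give at most $2(n-1)$ sign changes in that setting, since $W$ is positive near $0$ and near $\infty$.
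\end{remark}

\section{A special case: one gap}\label{sec:gap}

We now turn to the constructions. We first solve the equations for a single gap, rescaled to $[0,1]$, with a function $f$ in the role of $\xi''$. For $z>1$, let
\[
M(z)=\int_0^1\frac{u\,du}{z-(z-1)u}=\frac{z\log z}{(z-1)^2}-\frac1{z-1}.
\]
This is the function in the usual 1-RSB equation \cite[Proposition 3]{ChenSen}. It is strictly decreasing and less than $1/2$.

\begin{lemma}\label{lem:gap}
Let $f$ be smooth on $[0,1]$ and positive on $(0,1]$. Assume that $3(f')^2-2ff''$ has at most one zero in $[0,1]$, counted with multiplicity. Let $\bar f=\int_0^1f$, and suppose that $z>1$ satisfies
\begin{equation}\label{eq:gap}
\int_0^1(1-u)f(u)\,du=M(z)\bar f,\qquad \bar f/z\ge f(0),\qquad z\bar f>f(1).
\end{equation}
Define
\begin{equation}\label{eq:PhiGamma}
\Phi(u)=\frac{z-(z-1)u}{(z\bar f)^{1/2}},\qquad\Gamma(u)=\int_0^u(u-s)\big(\Phi(s)^{-2}-f(s)\big)ds,
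\end{equation}
so that $\Phi(0)^{-2}=\bar f/z$ and $\Phi(1)^{-2}=z\bar f$. Then $\Gamma(1)=\Gamma'(1)=0$, $\Gamma''(1)>0$, and $\Gamma>0$ on $(0,1)$. If $\bar f/z=f(0)$, then also $\Phi'(0)\le(f^{-1/2})'(0)$.
\end{lemma}

\begin{proof}
We have $\int_0^u\Phi^{-2}=\bar fu/(z-(z-1)u)$. With \eqref{eq:gap}, this gives the assertions at $u=1$. In particular $\Gamma>0$ just to the left of $1$.

Suppose that $\Gamma\le0$ somewhere in $(0,1)$. If $\Gamma''(0)>0$, then $\Gamma$ has at least two zeros in $(0,1)$, counted with multiplicity. If $\Gamma''(0)=0$, it has at least one, and a zero of order at least three at $0$. In both cases $\Gamma$ has at least six zeros in $[0,1]$. By Rolle's theorem $\Gamma''$ has at least four, and hence so does $f^{-1/2}-\Phi$. Then $(f^{-1/2})''$ has at least two, contrary to the assumption.

If $\bar f/z=f(0)$, then $\Gamma''(0)=0$. Positivity of $\Gamma$ forces $\Gamma'''(0)\ge0$, which is the last assertion.
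\end{proof}

We apply this to $f=1+yv$ with $y>0$, where $v(u)=e^{\ell u}$ or $v(u)=(1+8u)^2$. In the two cases,
\begin{equation}\label{eq:Wf}
3(f')^2-2ff''=\ell^2yv\,(yv-2)\qquad\text{and}\qquad 3(f')^2-2ff''=256\,y\,(2yv-1),
\end{equation}
so the assumption on zeros holds. Let $E_0=\int_0^1v$ and $E_1=\int_0^1(1-u)v$. Thus $E_0=(e^\ell-1)/\ell$ and $E_1=(E_0-1)/\ell$ in the first case, and $E_0=91/3$ and $E_1=17/2$ in the second. Define functions of $z$ by
\begin{equation}\label{eq:ykappa}
y=\frac{\frac12-M(z)}{M(z)E_0-E_1},\qquad\kappa_-=\frac{1+yE_0}{z},\qquad\kappa_+=\frac{z(1+yE_0)}{1+yv(1)}.
\end{equation}
This value of $y$ solves the equation in \eqref{eq:gap}. Moreover $\kappa_-=\Phi(0)^{-2}$ and $\kappa_+=\Phi(1)^{-2}/f(1)$, and the two inequalities in \eqref{eq:gap} read $\kappa_-\ge1+y$ and $\kappa_+>1$.

In Section \ref{sec:add}, the value $\kappa_+$ left by one gap determines what can follow it. We therefore need a set of values that can be preserved whichever letter comes next. We use
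\[
\cJ=(1.066,\,1.08)\cup(1.3,\,1.52).
\]

\begin{lemma}\label{lem:numbers}
Each of the following can be achieved with $0<y<1$ and $\kappa_+\in\cJ$.
\begin{enumerate}
\item $v=e^{3u}$ and $\kappa_-=1+y>1.52$.
\item $v=(1+8u)^2$, $\kappa_-=1+y$ and $y<1/2$.
\item For any given $\kappa\in\cJ$: $v=e^{\ell u}$ for some $\ell>0$, and $\kappa_-=\kappa>1+y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Evaluating \eqref{eq:ykappa} gives the following rounded values.
\[
\begin{array}{c|c|c|c|c|c}
v&z&M(z)&y&\kappa_-&\kappa_+\\\hline
e^{3u}&2.86&0.331064&0.5297&1.5280&1.0737\\
&2.87&0.330543&0.5370&1.5387&1.0754\\\hline
(1+8u)^2&1.99&0.387091&0.0348&1.0334&1.0710\\
&2&0.386294&0.0353&1.0360&1.0729\\\hline
e^{7u}&9.65&0.176767&0.0593&1.0655&1.5026\\
&9.75&0.175717&0.0613&1.0874&1.5140\\\hline
e^{5.5u}&6.8&0.215074&0.1721&1.2686&1.3605\\
&7.4&0.205346&0.2407&1.5762&1.4411
\end{array}
\]
For each $v$, let $z_1<z_2$ be the two listed values. The denominator of $y$ is decreasing in $z$ and positive at $z_2$. So $y$ is positive, continuous and increasing on $[z_1,z_2]$. Since $E_0<v(1)$, the ratio $\kappa_+/z$ is decreasing there. Hence
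\[
\frac{z_1}{z_2}\,\kappa_+(z_2)\le\kappa_+(z)\le\frac{z_2}{z_1}\,\kappa_+(z_1),\qquad z\in[z_1,z_2].
\]
In the four cases, $\kappa_+$ therefore stays in $[1.071,1.078]$, $[1.067,1.077]$, $[1.498,1.519]$ and $[1.324,1.481]$. All of these lie in $\cJ$.

In the first two cases, $\kappa_--1-y$ changes sign on $[z_1,z_2]$. This gives (1) and (2). In the third case, $\kappa_-$ takes every value in $(1.066,1.08)$ while $1+y<1.062$. In the fourth, it takes every value in $(1.3,1.52)$ while $1+y<1.25$. This gives (3).
\end{proof}

\section{Adding a component}\label{sec:add}

In this section $\beta=\infty$ and $h=0$, unless other values are specified.

\begin{definition}
A polynomial mixture is \emph{regular} if $C=S\ne\{1\}$, there are finitely many blocks, $g''>0$ at each block that is a point, and $W<0$ on each block that is an interval. We put
\[
\kappa(\xi)=\frac{1}{\phi(1)^2\,\xi''(1)}.
\]
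\end{definition}

Multiplying $\xi$ by $t>0$ multiplies $\phi$ by $t^{-1/2}$ and $g$ by $t$. It preserves regularity, the support and $\kappa(\xi)$. Our construction starts from two models.

\begin{lemma}\label{lem:base}
The mixture $x^3/6$ is regular of type $\sP\sP$. Some mixture with exponents $2$ and $4$ is regular of type $\sI\sP$. In both cases $\kappa(\xi)\in\cJ$.
\end{lemma}

\begin{proof}
For $f(u)=u$, the equation in \eqref{eq:gap} is $M(z)=1/3$. Since $M(e)=(e-1)^{-2}>1/3>M(3)$, its solution lies in $(e,3)$, and the inequalities in \eqref{eq:gap} are strict. By Lemma \ref{lem:gap} and Theorem \ref{thm:crit}(2), we have $\phi=\Phi$ and $g=\Gamma$. So $x^3/6$ is regular with $S=\{0,1\}$ and $\kappa(\xi)=z/2\in\cJ$.

Next take $y,z$ from Lemma \ref{lem:numbers}(2), and let $\xi''(x)=1+81yx^2$. With $x=(1+8u)/9$ we have $\xi''(x)=f(u)$. Since $y<1/2$, we have $W=324y(162yx^2-1)<0$ on $[0,1/9]$. Let $\phi=\psi$ on $[0,1/9]$ and $\phi(x)=\Phi(u)$ on $[1/9,1]$. This function is continuous and decreasing, and it is concave by the last assertion of Lemma \ref{lem:gap}. The corresponding $G$ vanishes on $[0,1/9]$ and equals $(8/9)^2\Gamma(u)$ on $[1/9,1]$. Thus $\phi$ is the minimizer, $\xi$ is regular with $S=[0,1/9]\cup\{1\}$, and $\kappa(\xi)=\kappa_+\in\cJ$.
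\end{proof}

We next show that regular types are stable. Objects attached to the $j$-th model of a sequence carry the subscript $j$. The convergence of minimizers below is a variant of the low temperature limits in \cite{ChenSen,JT17}.

\begin{lemma}\label{lem:stable}
Let $\xi$ be regular, and let $X=1$ or $X\in(0,1)\setminus S$. Consider models $(\xi_j,\beta_j,h_j)$ with $\beta_j\in(0,\infty]$, $\beta_j\to\infty$ and $h_j\to0$. Assume that $\xi_j''\to\xi''$ in $L^1[0,1]$ and in $C^2[0,X]$. Then $\phi_j\to\phi$ locally uniformly on $[0,1)$. For large $j$, the sets $C_j\cap[0,X]$ and $S_j\cap[0,X]$ coincide and have the type of $S\cap[0,X]$, with $g_j''>0$ at the point blocks and $W_j<0$ on the interval blocks.
\end{lemma}

\begin{proof}
The function $\min\{\phi(x),\beta_j(1-x)\}$, read as $\phi$ if $\beta_j=\infty$, belongs to $\cK_{\beta_j}$. Using it as a competitor gives
\[
\cQ_j(\phi_j)\le\frac12\Big(h_j^2\phi(0)+\int_0^1\xi_j''\phi+\int_0^1\frac1\phi\Big)\longrightarrow\cQ(\phi).
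\]
The three terms in \eqref{eq:Q} are nonnegative, and concavity gives $\int\xi_j''\phi_j\ge\xi_j(1)\phi_j(0)$. So $\phi_j(0)$ is bounded. Concavity also gives
\begin{equation}\label{eq:slope}
\rho_j([0,x])\le\frac{\phi_j(0)}{1-x}.
\end{equation}
Thus every subsequence of $(\phi_j)$ has a further subsequence that converges locally uniformly on $[0,1)$ to a concave, nonincreasing $\phi_*\ge0$. Fatou's lemma gives $\cQ(\phi_*)\le\cQ(\phi)$. The function $(\phi+\phi_*)/2$, extended continuously to $1$, lies in $\cK_\infty$, so strict convexity forces $\phi_*=\phi$. This proves the convergence. It follows that $G_j\to G$ locally uniformly and $\rho_j\to\rho$ vaguely on $[0,1)$. We now use three facts.

(i) \emph{The sets $C_j$ accumulate only on $C$.} Suppose that $x_j\in C_j$ tends to $x<1$ along a subsequence. For $q\in S\setminus\{1\}$ we have $G_j(x_j)\le G_j(q)$. So $G(x)\le G(q)$ and $x\in C$. The point $1$ belongs to $C$ in any case.

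(ii) \emph{Each point of $S$ is a limit of points of $S_j$.} Below $1$, this follows from vague convergence. At $1$ it is trivial if $\beta_j=\infty$. Otherwise it follows from \eqref{eq:slope}, because the total mass $\beta_j$ diverges.

(iii) \emph{Each block of $S\cap[0,X]$ has a fixed neighborhood in $[0,X]$ on which, for large $j$, $g_j''>0$ if the block is a point and $W_j<0$ if it is an interval.} This follows from uniform convergence, except for the block $\{1\}$. There we use that $g_j''(x)\ge\phi_j(1-\delta)^{-2}-\xi_j''(1)$ for $x\ge1-\delta$. The right side has a positive limit if $\delta$ is small.

Choose these neighborhoods to be disjoint intervals. By (i), they cover $C_j\cap[0,X]$ for large $j$. By (ii), (iii) and Lemma \ref{lem:local}, the neighborhood of a point block contains exactly one point of $C_j$, and it lies in $S_j$. Likewise, the neighborhood of an interval block meets $C_j$ in a nondegenerate interval contained in $S_j$.
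\end{proof}

The next proposition is the inductive step. Creating a new overlap scale with a term of much higher degree is an idea of \cite{Tal00} and \cite{AL}. Here the new term has weight of order $p^{-2}$. At this size the old and new parts of $\xi''$ are comparable near $1$, and the new block can be made either a point or an interval.

\begin{proposition}\label{prop:step}
Let $\xi$ be regular of type $w'\sP$ with $\kappa(\xi)\in\cJ$, and let $\sA\in\{\sP,\sI\}$. There is $B>0$ such that, for all large integers $p$,
\[
\xi_p(x)=\xi(x)+\frac{B}{p(p-1)}\,x^p
\]
is regular of type $w'\sA\sP$ and satisfies $\kappa(\xi_p)\in\cJ$.
\end{proposition}

\begin{proof}
We may assume that $\xi''(1)=1$. Write $\kappa=\kappa(\xi)=\phi(1)^{-2}>1$.

\emph{Step 1: the limiting profile.} Take $\ell,y,z$ from Lemma \ref{lem:numbers}(1) if $\sA=\sI$, and from Lemma \ref{lem:numbers}(3) if $\sA=\sP$. Set $B=ye^\ell$ and $f(u)=1+ye^{\ell u}$ for $u\le1$. Let $\Phi$ be given by \eqref{eq:PhiGamma} on $[0,1]$, and put
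\[
\Phi(u)=\max\{\kappa,f(u)\}^{-1/2}\qquad\text{for }u\le0.
\]
The two definitions agree at $0$. Define $\Gamma$ on $(-\infty,1]$ by the integral in \eqref{eq:PhiGamma}.

If $\sA=\sP$, let $u_0=0$. Then $\Phi$ is constant and $\Gamma''>0$ on $(-\infty,0]$. If $\sA=\sI$, then $1<\kappa<f(0)$, and we define $u_0<0$ by $f(u_0)=\kappa$. Then $\Phi$ is constant and $\Gamma''>0$ on $(-\infty,u_0)$. On $[u_0,0]$ we have $\Phi=f^{-1/2}$, and $3(f')^2-2ff''<0$ by \eqref{eq:Wf}.

In both cases, Lemma \ref{lem:gap} shows that $\Phi$ is concave and nonincreasing, that the measure $\varrho=-\Phi''$ has support $[u_0,0]$, and that
\[
\Gamma\ge0,\qquad\{\Gamma=0\}=[u_0,0]\cup\{1\},\qquad\Gamma'(1)=0,\qquad\Gamma''(1)>0.
\]

\emph{Step 2: separation of the two scales.} Choose $X$ in the last gap of $S$, so close to $1$ that $\phi(X)^{-2}=1+2\alpha$ with $\alpha>0$. Lemma \ref{lem:stable} applies to $(\xi_p)$. For large $p$, it gives the word $w'$ and the regularity conditions on $[0,X]$. It also gives $\phi_p^{-2}-\xi''\ge\phi_p(X)^{-2}-1\ge\alpha$ on $[X,1]$. Hence
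\[
-g_p'(x)=\int_x^1g_p''\ge\alpha(1-x)-\frac B{p-1},\qquad x\in[X,1].
\]
By \eqref{eq:contact}, $C_p$ does not meet $[X,1-2B/(\alpha p)]$. So $\phi_p$ is affine on this interval, and its coefficients converge to those of the affine function $\phi|_{[X,1]}$.

Fix $L>-u_0$ with $\ell(1+L)>2B/\alpha$. For $u\in[-L,1]$, let $x=1-\ell(1-u)/p$ and
\[
f_p(u)=\xi_p''(x),\qquad\Phi_p(u)=\phi_p(x),\qquad\Gamma_p(u)=(p/\ell)^2g_p(x),\qquad\varrho_p=-\Phi_p''.
\]
Then $f_p\to f$ in $C^2[-L,1]$ and $\Gamma_p''=\Phi_p^{-2}-f_p$. Also $\Gamma_p\ge0$, $\Gamma_p(1)=\Gamma_p'(1)=0$, and $\Gamma_p$ vanishes on $\supp\varrho_p$. By the preceding paragraph,
\begin{equation}\label{eq:match}
\Phi_p(-L)\to\phi(1)=\Phi(-L),\qquad\Phi_p'(-L)\to0=\Phi'(-L).
\end{equation}
In particular, the $\Phi_p$ are uniformly bounded above.

\emph{Step 3: convergence to the profile.} Let $u_p$ be the smallest zero of $\Gamma_p$ in $[-L,1]$. Since $\Gamma_p'$ vanishes at $u_p$ and at $1$, we have $\int_{u_p}^1\Phi_p^{-2}=\int_{u_p}^1f_p$. On $[-L,u_p]$ the function $\Phi_p$ is affine, so by \eqref{eq:match} it is bounded away from $0$ there. Hence $\int_{-L}^1|\Gamma_p''|$ is bounded, and $\Gamma_p$ and $\Gamma_p'$ are uniformly bounded.

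Put $\widetilde\Gamma=\Gamma_p-\Gamma$ and $\widetilde\Phi=\Phi_p-\Phi$, and integrate $\int_{-L}^1\widetilde\Gamma''\widetilde\Phi$ by parts twice. There is no boundary term at $1$, because $\widetilde\Gamma'(1)=0$, $\widetilde\Gamma=O((1-u)^2)$, and $(1-u)\widetilde\Phi'$ is bounded by concavity. Using $\int\Gamma\,d\varrho=\int\Gamma_p\,d\varrho_p=0$, we obtain
\begin{multline*}
\int_{-L}^1(\Phi^{-2}-\Phi_p^{-2})(\Phi_p-\Phi)\,du+\int\Gamma_p\,d\varrho+\int\Gamma\,d\varrho_p\\
=\big(\widetilde\Gamma'\widetilde\Phi-\widetilde\Gamma\widetilde\Phi'\big)(-L)-\int_{-L}^1(f_p-f)\widetilde\Phi\,du.
\end{multline*}
The right side tends to $0$ by \eqref{eq:match}. The three terms on the left are nonnegative, so each tends to $0$.

The first term dominates a fixed positive multiple of $\int\widetilde\Phi^2$. Since $\Phi_p$ is monotone and $\Phi$ is continuous, this and \eqref{eq:match} give $\Phi_p\to\Phi$ locally uniformly on $[-L,1)$. Every uniform subsequential limit of $\Gamma_p$ is therefore of the form $\Gamma+t(1-u)$ for some $t\in\mathbb R$. The second term gives $t\int(1-u)\,d\varrho=0$, so $t=0$. By the Arzel\`a--Ascoli theorem, $\Gamma_p\to\Gamma$ uniformly.

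\emph{Step 4: the new blocks.} We now have facts (i)--(iii) from the proof of Lemma \ref{lem:stable}, in the variable $u$. The zeros of $\Gamma_p$ accumulate only on $[u_0,0]\cup\{1\}$. Each point of $[u_0,0]$ is a limit of points of $\supp\varrho_p$. For small $\delta$ and large $p$, we have $\Gamma_p''\ge\Phi_p(1-\delta)^{-2}-f_p(1)>0$ on $[1-\delta,1]$. On a fixed neighborhood of $[u_0,0]$, we have $\Gamma_p''>0$ if $\sA=\sP$, and $3(f_p')^2-2f_pf_p''<0$ if $\sA=\sI$. The last expression is a positive multiple of $W_p(x)$.

By Lemma \ref{lem:local}, the sets $C_p\cap[X,1]$ and $S_p\cap[X,1]$ coincide and consist of a block of type $\sA$ followed by $\{1\}$. Thus $\xi_p$ is regular of type $w'\sA\sP$. Finally, $\Phi_p$ is affine on $[1-\delta,1]$, so $\Phi_p(1)\to\Phi(1)$. Hence $\kappa(\xi_p)\to\kappa_+$, which lies in the open set $\cJ$.
\end{proof}

\section{Proofs of Theorems \ref{thm:bound}--\ref{thm:degree} and Corollaries \ref{cor:count}, \ref{cor:logconcave}}\label{sec:proofs}

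If $\xi''=ax^m$, then $W=a^2m(m+2)x^{2m-2}$. Looking at the lowest and highest terms of $\xi$, we find that
\begin{equation}\label{eq:ends}
\begin{aligned}
&W(x)>0\text{ for small }x>0&&\text{if }\lambda_2=0,\\
&W(x)>0\text{ for large }x&&\text{if $\xi$ is a polynomial and }W\not\equiv0.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Let $(a,b)$ be a gap. Since $a\in\supp\rho$, the function $\phi$ is affine with negative slope on $(a,b)$. If $g$ vanished there, analyticity would give $\xi''=A(1-\theta x)^{-2}$ with $A,\theta>0$, and $\xi$ would be geometric. So Lemma \ref{lem:signs}(1) applies to every gap.

Take any $m$ gaps, and let $y_1<\dots<y_m$ be the points that the lemma provides in them. Between $y_i$ and $y_{i+1}$ lies a point of $S$. By Lemma \ref{lem:signs}(2), there are points
\[
y_1<z_1<y_2<\dots<z_{m-1}<y_m\qquad\text{with}\qquad W(y_i)>0>W(z_i).
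\]
As $W$ is analytic near $[0,1]$, it changes sign finitely often there. Hence the number $k$ of gaps is finite, and we take $m=k$.

By Lemma \ref{lem:signs}(3), $W$ is negative at some interior point of each interval block. If $e_0=1$, we use such a point in the first block, preceded by a point near $0$ where $W>0$, as in \eqref{eq:ends}. If $e_1=1$, we use such a point in the last block, followed by a large $x$ where $W>0$; here $R=\infty$. When $k=0$, the same negative point serves for both. This gives $k+e_0+e_1$ points of $(0,R)$ where $W>0$, separated by points where $W<0$. Proposition \ref{prop:newton} gives as many peaks, separated by dips.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
(1) We use Theorem \ref{thm:bound} and \eqref{eq:rn}. If $\lambda_2=0$, then $\nn(w)=k+e_0+e_1\le r(\xi)\le n$. If $\lambda_2>0$, then $\nn(w)\le k+e_1+1\le r(\xi)+1\le n$.

(2) Fix the first letter $w_0$, and consider first the words $w\neq\sP$ that end in $\sP$. The shortest is $\sP\sP$ or $\sI\sP$, with $\nn=1$ or $\nn=2$. Lemma \ref{lem:base} realizes it with the exponents $\{3\}$ or $\{2,4\}$. (For $n=1$ no admissible word starts with $\sI$, and we take $\cE_\sI=\{2\}$.)

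Suppose that exponents $p_1<\dots<p_m$ have been chosen, and that each such word with $\nn(w)=m$ is the type of a regular mixture with these exponents and with $\kappa(\xi)\in\cJ$. Each such word with $\nn(w)=m+1$ has the form $w'\sA\sP$ with $\nn(w'\sP)=m$. There are finitely many of them, so one exponent $p_{m+1}>p_m$ works for all in Proposition \ref{prop:step}. We continue until $m=n$ and set $\cE_{w_0}=\{p_1,\dots,p_n\}$.

Now let $w$ end in $\sI$, with $\nn(w)\le n$. Since $\nn(w\sP)=\nn(w)$, we have already built a regular $\xi$ of type $w\sP$. Take $X$ in the interior of its last interval block. For the mixture $\xi(Xx)$ and the function $X^{-1}\phi(Xx)\in\cK_\infty$, the function $G$ becomes $G(Xx)$ and $W$ becomes $X^6W(Xx)$. By \eqref{eq:contact} and Theorem \ref{thm:crit}(2), $X^{-1}\phi(Xx)$ is the minimizer. So $\xi(Xx)$ is regular of type $w$, with the same exponents.

Thus each admissible $w$ is the type of a regular $\xi$ with exponents in $\cE_{w_0}$. Normalize it so that $\xi(1)=1$, and apply Lemma \ref{lem:stable} with $X=1$. There is no sequence of models of type other than $w$ whose weights tend to those of $\xi$ in the closed simplex while $\beta_j\to\infty$ and $h_j\to0$. This gives $\beta_0$, $h_0$ and a neighborhood of $\xi$ in the closed simplex. Its intersection with the open simplex is the required set $\mathcal O$.
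\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
All peaks lie in $\{3,\dots,D\}$, and two peaks separated by a dip differ by at least $2$. So $r(\xi)\le\lfloor(D-1)/2\rfloor$, and Theorem \ref{thm:bound} gives the bound.

For the converse, take small $\theta>0$ and $\varepsilon\ge0$, and let
\[
\phi(x)=1-\theta x-\varepsilon\sum_{i=1}^{k-1}(x-q_i)_+,\qquad\eta(x)=\int_0^x\frac{x-s}{\phi(s)^2}\,ds.
\]
Let $\xi$ be the polynomial of degree at most $2k+1$ with $\xi(q_i)=\eta(q_i)$ and $\xi'(q_i)=\eta'(q_i)$ for $0\le i\le k$. Then $\xi(0)=\xi'(0)=0$, and $G=\eta-\xi$ vanishes together with its derivative at every $q_i$.

First let $\varepsilon=0$, so that $\eta=\sum_{p\ge2}\theta^{p-2}x^p/p$. Interpolation is linear and reproduces the terms with $p\le2k+1$. Hence
\[
\lambda_p=\theta^{p-2}/p+O(\theta^{2k}),\qquad 2\le p\le2k+1.
\]
Fix $\theta$ so small that all these coefficients are positive. Since $\eta^{(2k+2)}\ge(2k+1)!\,\theta^{2k}$ on $[0,1]$, the remainder formula for Hermite interpolation gives
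\[
G(x)\ge\frac{\theta^{2k}}{2k+2}\prod_{i=0}^k(x-q_i)^2.
\]
Thus $G''(q_i)>0$ for every $i$, and $G>0$ away from the $q_i$.

The coefficients $\lambda_p$ and the function $G\in C^2[0,1]$ depend continuously on $\varepsilon$, and $G(q_i)=G'(q_i)=0$ for all $\varepsilon$. So these properties persist for small $\varepsilon>0$. Now $\rho=\theta\delta_0+\varepsilon\sum_{i=1}^{k-1}\delta_{q_i}$. By Theorem \ref{thm:crit}(2), $\phi$ is the minimizer and $\xi$ is regular with $S=\{q_0,\dots,q_k\}$. Lemma \ref{lem:stable} gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
Let $q=\min S$, and suppose that $q>0$. On $[0,q]$ the function $\phi$ is constant and $\xi''$ is strictly increasing. By \eqref{eq:contact}, $g''>0$ on $[0,q)$, which contradicts $g'(0)=g'(q)=0$. So $0\in S$, and it is isolated because $g''(0)=\phi(0)^{-2}>0$. As $1\in S$, we have $w_0=\sP$ and $k\ge1$.

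By Theorem \ref{thm:class}, the types are exactly the words of this form with $\nn(w)\le n$, and all of them occur on $\cE_\sP$. Those ending in $\sP$ number $\sum_{k=1}^n2^{k-1}=2^n-1$. Those ending in $\sI$ number $\sum_{k=1}^{n-1}2^{k-1}=2^{n-1}-1$. There are $2^{n-1}$ words with $k=n$, and exactly one of them has no letter $\sI$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:logconcave}]
In case (2) there are no peaks, so $k=0$ by Theorem \ref{thm:bound}.

In case (1), no dip has positive coefficients on both sides of it. Hence $r(\xi)\le1$ and $k\le1$. It remains to exclude intervals, and by Lemma \ref{lem:signs}(3) it suffices to show that $W\ge0$ on $(0,1)$. Suppose that $W(x)<0$. Apply Proposition \ref{prop:newton} to $x$, together with those points from \eqref{eq:ends} that are available. We obtain a dip. It is preceded by a peak if $\lambda_2=0$, and followed by a peak if $\xi$ is a polynomial. In every case it has positive coefficients on both sides, a contradiction.
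\end{proof}

\end{document}
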